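\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\tA{\widetilde{A}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Sums of two squares in henselian local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if every nonnegative function on a real analytic germ is a
sum of squares, then every such function is a sum of two squares. This was
known in embedding dimension at most three, by work of Ruiz and Fernando,
and for certain families of examples. Our proof applies to all excellent
henselian local rings with real closed residue field. Under the same
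hypothesis it shows that every positive semidefinite hermitian matrix is of
the form $G^*G$ with $G$ square.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a commutative ring and $\Sper A$ its real spectrum \cite{BCR}.
An element of $A$ is \textbf{psd} if it is nonnegative on $\Sper A$. We say
that \textbf{psd = sos} holds in $A$ if every psd element is a sum of
squares. The \textbf{Pythagoras number} $p(A)$ is the least $p$ such that
every sum of squares in $A$ is a sum of $p$ squares. The ring $A$ is
\textbf{real} if a sum of squares can vanish only when all its terms do.
Throughout the paper, $(A,\m)$ is an excellent henselian local ring whose
residue field $R$ is real closed. Examples are the quotients of
$R[[x_1,\dots,x_n]]$ and the ring $\cO(X)$ of analytic functions on a real
analytic germ $X$. In $\cO(X)$, psd means nonnegative on $X$; see \cite{ABR}.

We study how the qualitative property psd = sos constrains the number
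$p(A)$. The property forces $\dim A\le 2$ \cite{FRS1}, and it is well
understood in dimension one \cite{S}. It holds in the plane, with two
squares \cite{BR}. The Pythagoras number of a singular surface germ is
finite, with a bound depending on the multiplicity and the codimension
\cite{F1}, but it can be arbitrarily large \cite{FR2}. For surfaces in
three-space, work of Ruiz and Fernando \cite{Ru}, \cite{FR1}, \cite{F2},
\cite{F3} gives the following result.

\begin{thm}\label{known}
Let $X\subseteq\R^3$ be a real analytic surface germ. If psd = sos holds in
$\cO(X)$, then every psd element of $\cO(X)$ is a sum of two squares.
\end{thm}

The proof lists the possible equations of $X$ and treats them one at a time.
In \cite{F3} Fernando also deals with complete intersections, and finds
three families of higher embedding dimension on which every psd germ is a
sum of two squares. The more recent paper \cite{F4} allows other residue
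fields, again in embedding dimension three. This work raises the question
whether psd = sos implies $p\le 2$ for all germs; see \cite{F3},
\cite{FR2}. As far as we know, the question has remained open.

Our main result, Corollary \ref{main}, answers it affirmatively. There is no
restriction on the embedding dimension, and the germ need not be normal,
irreducible or equidimensional. We also show that the scalar property
psd = sos implies its matrix version, in the form of a Fej\'er--Riesz
factorization. Section \ref{appl} applies this to matrices of power series
in two variables.

The proof uses no equations. It rests on the observation that psd = sos
makes the square of a ``closed'' ideal closed again. From this we deduce a
vanishing theorem on blow-ups. The deduction is a real counterpart of
Cutkosky's characterization of rational singularities \cite{Cu}, and a local
counterpart of the theorem of Blekherman, Smith and Velasco on varieties of
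minimal degree \cite{BSV}. It uses the classical device of projecting from
general points. We then split the zero set of a positive function into two
conjugate halves, as one does in the plane with the Preparation Theorem
\cite{BR}. For matrices we use that positive definite bundles are trivial on
real lines; compare \cite{KOP}.

The converse implication and other residue fields are discussed in the
Concluding Remarks.

%---------------------------------------------------------------------
\section{Factorization in dimension two}\label{statements}

We need three known results.

\begin{thm}\label{tools}\mbox{}
\begin{enumerate}
\item \cite{FRS1} If $A$ is real and $\dim A\ge 3$, then psd = sos fails
in $A$.
\item \cite{PP}, \cite{Po} A finite system of polynomial equations over $A$
which is solvable modulo every power of $\m$ is solvable in $A$.
\item \cite[Th. 12.1]{L} Let $Y$ be a proper $A$-scheme with fibres of
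dimension $\le1$ and $H^1(Y,\cO_Y)=0$. A line bundle on $Y$ which has degree
$\ge0$ on every integral curve in the closed fibre is generated by its
global sections.
\end{enumerate}
\end{thm}

Fix a coefficient field $R\subseteq A$, and put $C=R(\sqrt{-1})$. A
subscript $C$ denotes base change from $R$ to $C$. A hermitian matrix over
$A_C$ is called psd if it is positive semidefinite at every point of
$\Sper A$. By Hensel's Lemma, an element of $A$ with positive residue is a
square. So every element of $A$ is bounded on $\Sper A$ by a constant
from $R$.

We say that $h$ is \textbf{dominated} by the ideal $J=(g_1,\dots,g_r)$ if
\[
h^2\le c\,(g_1^2+\dots+g_r^2)\quad\text{on }\Sper A
\]
for some $c\in R$. This does not depend on the generators. The elements
dominated by $J$ form an ideal $J^*$, the real integral closure of $J$;
compare \cite{G}. We call $J$ \textbf{closed} if $J^*=J$. The ideals $J^*$
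and $\m$ are closed.

Suppose $A$ is real and $A\ne R$, and put $U=\Spec A\setminus\{\m\}$. For an
$\m$-primary ideal $J$, let $Y_J$ be the blow-up of $\Spec A$ in $J$. It is
reduced and contains $U$ as a dense open subset. We call $Y_J$ a
\textbf{model} if $J$ is closed. For a model $Y$, with reduced closed fibre
$Z$ and inclusion $\iota\colon U\to Y$, we consider the following
conditions:
\begin{enumerate}
\item[(a)] $\cO_Y$ is integrally closed in $\iota_*\cO_U$.
\item[(b)] Every irreducible component of $Z$ has a real function field.
\item[(c)] $H^1(Y,\cO_Y)=0$.
\end{enumerate}
We write $\tA$ for the integral closure of $A$ in $H^0(U,\cO_U)$.

\begin{thm}\label{structure}
Suppose psd = sos holds in $A$ and $A\ne R$.
\begin{enumerate}
\item $A$ is real, $\dim A\le2$, and every model satisfies
{\rm (a), (b)} and {\rm (c)}.
\item $\tA$ is a finite product of local rings $(A_i,\n_i)$ with residue
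field $R$, and $A=R+\bigoplus_i\n_i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{factor}
Suppose $A$ is real, of dimension $2$ and depth $2$, and every model
satisfies {\rm (a), (b)} and {\rm (c)}. Then every psd hermitian matrix
$\Phi\in M_n(A_C)$ equals $G^*G$ for some $G\in M_n(A_C)$.
\end{thm}

These two theorems are proved in Sections \ref{proof1} and \ref{proof2}.
We first combine them to obtain the main result.

\begin{cor}\label{main}
For an excellent henselian local ring $A$ with real closed residue field,
the following are equivalent:
\begin{enumerate}
\item Every psd element of $A$ is a sum of squares.
\item Every psd element of $A$ is a sum of two squares.
\item For every $n$, every psd hermitian matrix in $M_n(A_C)$ equals $G^*G$
for some $G\in M_n(A_C)$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (3) $\Rightarrow$ (2) $\Rightarrow$ (1). Assume (1). We may suppose
$A\ne R$, so Theorem \ref{structure} applies. Each $A_i$ is a quotient of
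$A$. A psd element $c+h$ of $A_i$, with $c\in R$ and $h\in\n_i$, lifts to
the psd element $c+h$ of $A$. So psd = sos holds in $A_i$.

It is enough to prove (3) for the rings $A_i$. Indeed, suppose
$\Phi=G_i^*G_i$ over each $(A_i)_C$. The residue matrices of the $G_i$ all
have the same Gram matrix. After multiplying each $G_i$ on the left by a
constant unitary matrix they coincide, and then $G=(G_i)_i$ has entries
in $A_C$.

So we may assume $A=\tA$. If $A$ has depth $2$, apply Theorems
\ref{structure}(1) and \ref{factor}. Otherwise $A$ has depth $1$, and there
is a fraction $\tau\notin A$ with $\tau\m\subseteq A$. It lies in
$H^0(U,\cO_U)$, so it is not integral over $A$. Hence
$\tau\m\not\subseteq\m$, so $\m$ is principal and $A$ is a discrete
valuation ring. In this case every psd element of $A$ is a square. Since
$|\Phi_{jk}|^2\le\Phi_{jj}\Phi_{kk}$, some diagonal entry of $\Phi$ divides
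all the entries, and (3) follows by completing squares.
\end{proof}

%---------------------------------------------------------------------
\section{Application to matrices of power series}\label{appl}

Let $g\in\R\{x,y\}$ vanish at the origin, and put
\[
A=\R\{x,y,z\}/(z^2-g).
\]
If psd = sos holds in $A$, then every germ which is nonnegative on
$\{g\ge0\}$ lies in the preordering generated by $g$. This use of the double
cover appears in \cite[Section 5]{CKM}. By \cite{F2} the hypothesis is
satisfied, for instance, by
\[
g=x^3+y^5,\qquad g=x^3+xy^3,\qquad g=x^3+y^4,\qquad
g=y^2-x^k\ \ (k\ge3 \text{ odd}).
\]

Corollary \ref{main} gives the same conclusion for matrices. Let $\Phi$ be a
symmetric $n\times n$ matrix over $\R\{x,y\}$ which is positive semidefinite
on the germ $\{g\ge0\}$. Then $\Phi$ is psd over $A$, so $\Phi=G^*G$. Write
$G=P+zQ$ with $P,Q\in M_n(\mathbb{C}\{x,y\})$. Comparing the parts which are
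even in $z$, we get
\[
\Phi=P^*P+g\,Q^*Q.
\]
Taking real parts gives $\Phi=P_1^TP_1+g\,Q_1^TQ_1$, where $P_1$ and $Q_1$
are $2n\times n$ matrices over $\R\{x,y\}$. For bounds on sums of squares of
linear forms over power series rings, see \cite{FRS2}.

%---------------------------------------------------------------------
\section{Proof of Theorem \ref{structure}}\label{proof1}

We begin with some standard facts, valid for any real $A$ of dimension $1$
or $2$. By a \textbf{modification} we mean a reduced projective $A$-scheme
$X$ such that the preimage of $U$ is dense and maps isomorphically to $U$,
and some $\m$-primary ideal becomes invertible on $X$. Its fibres have
dimension $\le1$, so $H^1(X,-)$ is right exact on coherent sheaves.

\smallskip

(i) Let $X'\to X$ be a morphism of modifications, and suppose $\cO_{X,\xi}$
is a discrete valuation ring. Then the morphism, being proper and
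birational, is an isomorphism over a neighbourhood of $\xi$.

\smallskip

(ii) Suppose $X$ satisfies (a). Let $\Spec B$ be an affine open subset in
which the closed fibre is the zero set of a non-zero-divisor $g$, and let
$P$ be an associated prime of $B/gB$. Writing $P=(gB:b)$ and $\tau=b/g$, we
have
\begin{equation}\label{tau}
\tau P\subseteq B,\qquad \tau\notin B_P.
\end{equation}
By (a), $\tau$ is not integral over $B_P$. So $PB_P$ is principal, and $B_P$
is a discrete valuation ring. Thus each component $E$ of the closed fibre
defines a valuation $\nu_E$. An element of $B[1/g]$ lies in $B$ as soon as
$\nu_E\ge0$ on it for all $E$ meeting $\Spec B$.

\smallskip

(iii) Suppose the local ring at the generic point of $E$ is a discrete
valuation ring, and its residue field $R(E)$ is real. By Baer--Krull, each
ordering of $R(E)$ lifts to an ordering of the fraction field for which the
valuation ring is convex. Hence $h\in K^*$ implies $\nu_E(h)\ge\nu_E(K)$,
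for every ideal $K$. By the Artin--Lang theorem, the $R$-points of $E$ are
Zariski dense.

\medskip

Now assume psd = sos in $A$. Let $N$ be the ideal of elements vanishing on
$\Sper A$. Every element of $N$ is a sum of squares, necessarily of elements
of $N$. So $N=N^2$, hence $N=0$ and $A$ is real. By Theorem \ref{tools}(1),
$\dim A\le2$.

\smallskip

Claim 1: If $J$ is closed, so is $J^2$. Let $\sigma$ be the sum of the
squares of a set of generators of $J$, and let $h\in(J^2)^*$. Then
$|h|\le c\sigma$ for some $c\in R$, so $c\sigma+h=\sum h_k^2$ with
$h_k\in A$. Since $h_k^2\le2c\sigma$, each $h_k$ lies in $J$. Hence
$h\in J^2$.

\smallskip

Fix a model $Y=Y_J$ with reduced closed fibre $Z$, and put $L=J\cO_Y$. The
scheme $Y$ is covered by the spectra of the rings
$B=A[J/g]\subseteq A[1/g]$, $g\in J$.

\smallskip

Claim 2: If $\tau\in A[1/g]$ and $\tau^2\le\sum b_k^2$ on $\Sper A[1/g]$,
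with $b_k\in B$, then $\tau\in B$. Let $l$ be a large power of $2$. Then
$g^l\tau$ is the image of some $h\in gA$, and $g^lb_k$ is the image of some
$h_k\in J^l$. The inequality $h^2\le\sum h_k^2$ holds on all of $\Sper A$,
since $h=0$ wherever $g=0$. By Claim 1, $J^l$ is closed. So $h\in J^l$ and
$\tau\in B$.

\smallskip

A root of a monic polynomial is bounded by $1$ plus the sum of the absolute
values of the coefficients. So Claim 2 gives (a). For (b), let $P$ be a
minimal prime of $gB$, and choose $\tau$ as in (\ref{tau}). If the residue
field at $P$ is not real, there are $u_k\in B$ with $s=\sum u_k^2\in P$ and
$u_1\notin P$. Then $\tau s\in B$ and $(\tau u_1^2)^2\le(\tau s)^2$. By
Claim 2, $\tau u_1^2\in B$, which contradicts (\ref{tau}). This proves (b).

\smallskip

Claim 3: There is $a\in J$ which, as a section of $L$, defines an effective
Cartier divisor $D$, finite over $A$, such that $J\to H^0(D,L|_D)$ is onto.

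We first describe a single projection step. Let $X$ be a modification, $H$ a
closed $\m$-primary ideal such that $M=H\cO_X$ is invertible, and $E$ an
integral curve in the closed fibre with $\deg_EM>0$. The morphism
$\varphi\colon X\to Y_H$ maps $E$ onto a component of the closed fibre.
Since $Y_H$ satisfies (a) and (b), facts (i)--(iii) provide infinitely many
$R$-points $y\in E$ such that $\varphi$ is an isomorphism over a
neighbourhood of $\varphi(y)$, and both $X$ and its reduced closed fibre are
regular at $y$. Choose such a point, and let $H'\subset H$ consist of the
sections of $M$ vanishing at $y$. Then $\dim_RH/H'=1$.

Choose generators $h_0,\dots,h_q$ of $H$ with $h_1,\dots,h_q\in H'$. They
embed $Y_H$ in $\P^q_A$, where the point $\varphi(y)$ is cut out by
$\m h_0,h_1,\dots,h_q$. So $H'$ generates $\cI_yM$, where $\cI_y$ is the
ideal sheaf of $y$. Let $X'$ be the blow-up of $X$ at $y$, with exceptional
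curve $E'\cong\P^1_R$. Then $H'\cO_{X'}=M(-E')$ is invertible and has degree
$1$ on $E'$. The degree on the strict transform of $E$ has dropped by $1$,
and the other degrees are unchanged. Finally,
$H'=\{h\in H\mid\nu_{E'}(h)>\nu_{E'}(H)\}$, so $H'$ is closed by (iii).
The step can therefore be repeated.

Fix an integer $e\ge1$ with $e\ge\nu_E(\m)$ for all curves $E\subseteq Z$.
Start with $X=Y$, $H=J$ and a curve $E\subseteq Z$. Choose $y$ so general
that $\m\cO_{Y,y}=(t^{\nu_E(\m)})$, where $t$ is a local equation of $E$.
Perform the step at $y$, then at a point of $E'$, then at a point of the
next exceptional curve, and so on, $e$ times in all. Each centre lies on
only one component of the closed fibre. So, for a suitable system of
parameters $t,w$ at $y$, the centres lie on the strict transforms of the
curve $w=0$. The resulting ideal has codimension $e$ in $H$, and consists of
the sections in $H$ which vanish on the scheme
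$S=\Spec\cO_{Y,y}/(w,t^e)$ of length $e$.

Repeat this at new points of $Z$ until the degree is $0$ on the strict
transform of every curve in $Z$. We obtain distinct points $y_1,\dots,y_r$,
exactly $\deg_EL$ of them on each curve $E$, and schemes $S_1,\dots,S_r$.
The final ideal $H$ is the kernel of
\begin{equation}\label{jets}
J\longrightarrow\bigoplus_{k=1}^r H^0(S_k,L|_{S_k}).
\end{equation}
It has codimension $re$ in $J$, so (\ref{jets}) is onto. Moreover $H$
generates $L$ away from the $y_k$.

Choose $a\in H$ not vanishing identically on any component of $Z$. By
counting degrees, its only zeros on $Z$ are the $y_k$, and they are simple.
As $Y$ is regular at these points, $a$ defines a Cartier divisor $D$. It is
proper with finite closed fibre, hence finite over $A$. At $y_k$, after
trivializing $L$, the elements $a,t$ generate the maximal ideal and
$a\in(w,t^e)$. So $(w,t^e)=(a,t^e)\subseteq(a)+\m\cO_{Y,y_k}$. Thus the
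scheme-theoretic closed fibre of $D$ is contained in the union of the $S_k$.
Claim 3 now follows from the surjectivity of (\ref{jets}) and Nakayama's
Lemma.

\smallskip

Consider the exact sequences
\[
0\to L^{k-1}\xrightarrow{\ a\ }L^k\to L^k|_D\to0,\qquad k\ge1.
\]
Since $D$ is semilocal, Claim 3 shows that some element of $J$ generates
$L|_D$, and that $H^0(Y,L^k)\to H^0(D,L^k|_D)$ is onto for all $k\ge1$. So
$H^1(Y,L^{k-1})$ injects into $H^1(Y,L^k)$. The latter vanishes for large
$k$, and (c) follows. This proves assertion (1).

By (a), $H^0(Y,\cO_Y)=\tA$. So $\tA$ is finite over $A$, and is a product of
real henselian local rings $(A_i,\n_i)$. Their residue fields equal $R$,
by (b). The case $k=1$ of the sequence above gives
\begin{equation}\label{sections}
H^0(Y,L)=J+a\tA.
\end{equation}
The next claim finishes the proof of assertion (2).

\smallskip

Claim 4: $\n_i\subseteq A$ for each $i$. We define domination in $\tA$ as we
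did in $A$. Let $\varepsilon\in\tA$ be the identity of $A_i$, and let
$\mathfrak{r}$ be the sum of the $\n_k$ with $k\ne i$. Form the ideals
\[
\fa_j=(\n_i^j)^*\subseteq\varepsilon\tA,\qquad
\fb=(\mathfrak{r}^l)^*\subseteq(1-\varepsilon)\tA .
\]
By Claim 2, an element of $\tA$ dominated by $\m^q$ is a global section of
$\m^q\cO$ on $Y_\m$. For large $q$ it therefore lies in $\m^q$. So we can fix
$l$ such that $\fa_l\subseteq A$ and $\fb\subseteq A$. It suffices to show
that $\fa_{j+1}\subseteq A$ implies $\fa_j\subseteq A$, for $j\ge1$.

Put $J=A\cap(\fa_j+\fb)$. This is a closed $\m$-primary ideal of $A$. Since
$(1-\varepsilon)J\subseteq\fb\subseteq J$, we have $\varepsilon J\subseteq J$.
Let $\sigma$ be the sum of the squares of a set of generators of $\n_i^j$.
Then $\sigma\in\fa_{j+1}\subseteq A$, and $\sigma$ is psd in $A$. So $\sigma$
is a sum of squares of elements of $A$, and these elements lie in $J$. It
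follows that $\fa_j$ is dominated by $J$. By Claim 2 and (\ref{sections}),
$\fa_j\subseteq J+a\tA$ for some $a\in J$. Multiplying by $\varepsilon$, and
using $\varepsilon a\in J\cap\fa_j$, we get
\[
\fa_j\subseteq J+\varepsilon a\,(R+\n_i)\subseteq J+\fa_{j+1}\subseteq A.
\]

%---------------------------------------------------------------------
\section{Proof of Theorem \ref{factor}}\label{proof2}

Facts (i)--(iii) of Section \ref{proof1} remain available. Since $A$ has
depth $2$, we have $H^0(U,\cO_U)=A$, and the closed fibre of every
modification has pure dimension $1$.

Let $Y=Y_J$ be a model, $Z$ its reduced closed fibre and $L=J\cO_Y$. By (c),
$H^1(\cO_{Z'})=0$ for every closed subscheme $Z'\subseteq Z$. Together with
(b), this shows that each component of $Z$ is isomorphic to $\P^1_R$. It also
shows that two components meet in a scheme of length at most $1$ over $R$.
So $Z$ is regular at its \textbf{nonreal points}, by which we mean its closed
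points with residue field $C$.

For a cycle $\Delta=\sum\Delta_EE\ge0$ on $Z$, let $\cI_\Delta\subseteq\cO_Y$
be the ideal sheaf defined by the conditions $\nu_E\ge\Delta_E$.

\smallskip

Claim 5: Each closed $\m$-primary ideal $K$, and each sheaf $\cI_\Delta$,
becomes invertible on some model $Y'$ dominating $Y$. Let $Y'$ be the
normalization of $Y_{JK}$ in $U$. It is finite over
$Y_{JK}\subseteq Y_J\times_AY_K$, so each curve $E$ in its closed fibre maps
onto a curve in $Y_J$ or in $Y_K$. By (i) and (b), $R(E)$ is real. By (ii),
the global sections of $(JK)^k\cO_{Y'}$ form the ideal
\[
H=\{h\in A\mid \nu_E(h)\ge k\,\nu_E(JK)\text{ for all }E\},
\]
which is closed by (iii). The sheaf $JK\cO_{Y'}$ is ample, so $Y'=Y_H$ for
large $k$. This proves the assertion for $K$. For large $k$ the sheaf
$\cI_\Delta L^k$ is generated by its global sections. These form a closed
$\m$-primary ideal, again by (ii) and (iii), and the assertion for
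$\cI_\Delta$ follows.

\smallskip

Claim 6: At a nonreal point $y$ of $Z$, the scheme $Y$ is regular and
$\m\cO_Y$ is invertible. Let $Y'\to Y$ be as in Claim 5. Every curve in the
closed fibre of $Y'$ has $R$-points, so none of them lies over $y$. Hence
$Y'\to Y$ is finite over a neighbourhood of $y$, and by (a) it is an
isomorphism there. So $\m\cO_Y$ and the ideal sheaf of $Z$ are invertible
at $y$. Since $Z$ is regular at $y$, so is $Y$.

\smallskip

Claim 7: Suppose $\m\cO_Y$ is invertible, and let $E_0$ be a component of
$Z$. Then $\cI_{E_0}/\m\cO_Y$ has a finite filtration whose quotients are of
the form $\cO_E(-1)$. For any $\Delta$ and $E$, the sheaf
$\cI_\Delta/\cI_{\Delta+E}$ is torsion-free of rank one on $E$, so it is a
line bundle $\cO_E(d_E)$. For $\Delta=E_0$, condition (c) gives
\begin{equation}\label{laufer}
H^0(Y,\cI_\Delta)=\m,\qquad H^1(Y,\cI_\Delta)=0.
\end{equation}
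Whenever (\ref{laufer}) holds, we have $d_E\ge-1$ and
$\Delta_E\le\nu_E(\m)$ for all $E$. If $d_E=-1$ for some $E$, then
(\ref{laufer}) holds for $\Delta+E$, and we replace $\Delta$ by $\Delta+E$.
After finitely many steps all $d_E$ are $\ge0$.

Now choose $Y'$ as in Claim 5. The line bundle $\cI_\Delta\cO_{Y'}$ has
degree $d_E$ on the strict transform of $E$. On a curve contracted in $Y$ it
is generated by sections, so it has degree $\ge0$ there too. By Theorem
\ref{tools}(3) it is generated by its global sections. These lie in $\m$, as
$\Delta\ne0$. Hence $\Delta_E=\nu_E(\m)$ for all $E$, and
$\cI_\Delta=\m\cO_Y$ by (ii). This proves the claim.

\medskip

We turn to the matrix $\Phi$. Let $\rho$ be the sum of the squares of a set
of generators of $\m$. By Theorem \ref{tools}(2), it suffices to factor
$\Phi+\rho^kI$ for every $k$. So we may assume that $\Phi$ is positive
definite wherever $\rho\ne0$. Put $\langle v,w\rangle=v^*\Phi w$.

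Let $f_j$ be the leading principal minor of $\Phi$ of size $j$, with $f_0=1$.
The $f_j$ are non-zero-divisors, since $A$ is real. Let $v_j\in A_C^n$ be the
last column of the adjugate of the leading $j\times j$ block, completed by
zeros. The $v_j$ are pairwise orthogonal, and
$\langle v_j,v_j\rangle=f_{j-1}f_j$. By the Positivstellensatz
\cite[Prop. 4.4.1]{BCR} there are sums of squares $s_j,s_j'$, positive
wherever $\rho\ne0$, such that
\[
s_j\,f_{j-1}f_j=s_j'.
\]
Let $K_j$ and $K_j'$ be the ideals generated by the elements which are
squared in $s_j$ and $s_j'$, and put $K=\m\prod_jK_jK_j'$. By the real
Nullstellensatz, $J=K^*$ is $\m$-primary. From now on, $Y=Y_J$.

The ideal $K=(k_1,\dots,k_q)$ generates $L$ at every $R$-point $y$ of $Z$.
Indeed, let $g\in J$ generate $L$ at $y$, and let $E$ be a component through
$y$. We have $g^2\le c\sum k_i^2$. By (iii), $1\le c\sum(k_i/g)^2$ holds in
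every ordering of $R(E)$. As $E\cong\P^1_R$, it holds at $y$, so some $k_i/g$
is a unit at $y$.

It follows that the factors $\m,K_j,K_j'$ of $K$ are invertible at the
$R$-points of $Z$. By Claim 6, $\m\cO_Y$ is invertible everywhere. At the
$R$-points, $s_j$ and $s_j'$ generate $K_j^2$ and $K_j'^2$. Let
$V\subseteq Y$ be the open set where $K$ generates $L$ and all the $s_j,s_j'$
generate $K_j^2,K_j'^2$. Its complement $T$ meets $Z$ in finitely many
nonreal points, so $T$ is finite over $A$. Since $A_C$ is henselian, $T_C$ is
a disjoint union of local schemes, and conjugation permutes them without
fixed points. Choosing one from each conjugate pair, we write
\[
T_C=D\sqcup\overline{D}.
\]

Define a vector bundle $\cF$ of rank $n$ on $V_C\cup U_C$, as a subsheaf of
the sheaf of rational vectors, by
\[
\cF=\begin{cases}
\bigoplus_jK_jK_j'^{-1}\cO\,v_j&\text{on }V_C,\\
\cO^n&\text{on }U_C\setminus\overline{D},\\
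\Phi^{-1}\cO^n&\text{on }U_C\setminus D.
\end{cases}
\]
Any two of these open sets intersect in $U_C\cap V_C$. There the $K_j,K_j'$
are trivial and the $f_j$ are units, so the three definitions agree.

Let $\overline{\cF}$ be the conjugate bundle. The form
$\langle\ ,\ \rangle$ is a perfect pairing
$\overline{\cF}\times\cF\to\cO$. On $U_C$ this holds because conjugation
interchanges $D$ and $\overline{D}$. On $V_C$, let $\kappa_j,\kappa_j'$ be
local generators of $K_j,K_j'$ defined over $R$. In the basis
$(\kappa_j/\kappa_j')v_j$ the form is diagonal, with the unit entries
$(s_j'/\kappa_j'^2)/(s_j/\kappa_j^2)$. This also shows that the form is
positive definite at the $R$-points of $Z$.

The complement of $V_C\cup U_C$ in $Y_C$ consists of finitely many closed
points, and these are regular by Claim 6. Reflexive modules over a
two-dimensional regular local ring are free. So $\cF$ extends to a vector
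bundle on $Y_C$, and the pairing extends to a perfect pairing.

\smallskip

Claim 8: $\cF$ has an orthonormal basis of global sections. Let $E$ be a
component of $Z$. The restriction of $\cF$ to $E_C\cong\P^1_C$ is a sum of
line bundles, and has degree $0$ because the pairing is perfect. If it were
not trivial, it would have a nonzero section $u$ with a zero. The function
$\langle u,u\rangle$ on $E_C$ is constant, hence $0$. By positivity $u$ would
vanish at all $R$-points of $E$, which is impossible. So $\cF|_{E_C}$ is
trivial.

By Claim 7, it follows that $H^1(\cF/\m\cF)=0$ and that
$H^0(\cF/\m\cF)\to H^0(\cF|_{(E_0)_C})$ is onto. Since $H^1$ is right exact,
Nakayama's Lemma gives $H^1(\cF)=0$. The sheaf $\m\cF$ is a quotient of a sum
of copies of $\cF$, so $H^1(\m\cF)=0$ as well. Therefore an orthonormal basis
of $H^0(\cF|_{(E_0)_C})$ lifts to global sections $u_1,\dots,u_n$ of $\cF$.
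Their Gram matrix has entries in $A_C$ and is congruent to $I$ modulo $\m$.
So they form a basis of $\cF$ at every point. By the Gram--Schmidt process
and Hensel's Lemma, we can make them orthonormal. This proves the claim.

\smallskip

The standard basis vectors $e_1,\dots,e_n$ are sections of $\cF$ over $U_C$.
So $e_k=\sum_jG_{jk}u_j$ with $G_{jk}\in H^0(U_C,\cO)=A_C$. Then
\[
\Phi_{kl}=\langle e_k,e_l\rangle=\sum_j\overline{G_{jk}}\,G_{jl},
\]
that is, $\Phi=G^*G$.

%---------------------------------------------------------------------
\section{Concluding Remarks}

1. The bound $p\le2$ passes to quotient rings. So, by Corollary \ref{main},
psd = sos fails on any real analytic germ which contains a subgerm of
Pythagoras number at least $3$.

2. The condition $p(A)\le2$ does not imply psd = sos; compare \cite{FR2}.
A simple example is $A=\R+(x,y)^2\subseteq\R[[x,y]]$. A sum of squares in $A$
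is either a unit, and then a square, or has order at least $4$. In the second
case it is a sum of two squares of series of order at least $2$. So
$p(A)\le2$. But $x^2$ is psd and is not a sum of squares in $A$. This ring
has depth $1$. We do not know whether $p(A)\le2$ implies psd = sos for all
real rings $A$ of depth $2$. For complete intersection surface germs it does
\cite{F3}.

3. Our argument needs the residue field to be real closed. Claim 3 projects
from rational points of the exceptional curves, and over other real fields
such points need not exist. We have no analogue of Corollary \ref{main} for
the more general residue fields considered in \cite{F4}.

\end{document}
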